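# Least-Distortion Regression Targets for Orientation Mapping from STEM Diffraction Patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

Grain orientations control the behaviour of polycrystalline cathodes such as LiNiO₂, and deep networks can predict them from scanning transmission electron microscopy (STEM) diffraction patterns (DPs). Wissel et al. did this by regressing three Euler angles. This work shows that such an output has a positive error floor for every Lipschitz network, and determines the replacement whose squared-error loss follows the misorientation most closely. For each of the eleven Laue classes, an explicit target is given and its metric distortion is proved to be the smallest possible in any dimension. For LiNiO₂ the optimum is $3\arccos(-1/4)/\sqrt{10}\approx1.730$, attained with twelve outputs. For six classes the targets strictly improve on the known locally isometric embeddings. For the other five, known constructions are proved optimal. The targets convert the training loss into a bound on the misorientation error. All results are mathematical, and no networks were trained.

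**Highlights**

- Exact least distortion of orientation space for all eleven Laue classes
- New optimal targets for the classes $2/m$, $\bar3$, $4/m$, $6/m$, $4/mmm$ and $6/mmm$
- Error floor for Euler angle outputs and error guarantees for the optimal targets
- Closed-form decoding and a 180°-invariant target for LiNiO₂

## 1. Introduction

The transport and fracture properties of LiNiO₂ particles depend on how their grains are oriented. Nanoscale orientation maps are usually obtained by template matching (TM) of DPs [2], which has recently been accelerated by harmonic correlation [3].

Machine learning avoids the template search. Wissel et al. [1] trained convolutional, DenseNet and Swin Transformer models on TM labels and reached a test score of $R^2=0.95$ in the Euler angles. They also reported alternating predictions inside grains, which they traced to symmetry-related labels (see also [4]). Je et al. [5] instead predict a rotation matrix and use a symmetry-aware loss. Both outputs meet a topological obstruction. Zhou et al. [6] drew attention to discontinuous rotation representations, and Xiang and Li [7] proved that a continuous rotation-valued predictor must fail on some input when the object is symmetric.

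The obstruction disappears if the network predicts a symmetry-invariant embedding of the orientation. Arnold et al. [8] built such embeddings from tensors. Hielscher and Lippert [9] made them locally isometric, tabulated their global distortion and tuned their weights to reduce it. Garg et al. [10] use locally isometric embeddings, with a dictionary decoder, for the super-resolution of orientation maps. These works leave open how small the distortion can be.

This study answers that question for every Laue class. The lower bounds use the duality method for Euclidean distortion [11], in a spectral form like that applied to flat tori [12] and orbit spaces [13,14]. The matching certificates and the global inequalities for the crystallographic groups are the new contribution.

## 2. Methodology

### 2.1 Label preparation

An orientation is a rotation $R$ whose columns $r_1,r_2,r_3$ are the crystal axes. It is defined up to $R\mapsto Rg$, where $g$ lies in the rotation group $G$ of the Laue class. This group is cyclic ($\mathsf C_n$), dihedral ($\mathsf D_n$), tetrahedral ($\mathsf T$) or octahedral ($\mathsf O$). LiNiO₂ has $G=\mathsf D_3$. The misorientation $d(R,R')$ is the smallest rotation angle of $R^{-1}R'g$ over $g\in G$.

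A *target* is a map $F$ from $SO(3)/G$ into a Euclidean or Hilbert space. Its *distortion* is the smallest $\kappa$ such that, after rescaling $F$,

$$d(R,R')/\kappa\le|F(R)-F(R')|\le d(R,R')\qquad\text{for all }R,R'.\tag{1}$$

The squared-error loss then lies between $d^2/\kappa^2$ and $d^2$. Euler angles have infinite distortion, because they jump.

For $\mathsf C_n$ and $\mathsf D_n$, let $r_3$ be the principal axis. For $\mathsf D_n$, let $r_1$ be a twofold axis. Write $R^{-1}R'=R_z(\varphi_1)R_x(\Phi)R_z(\varphi_2)$ and set

$$C=\cos^2(\Phi/2),\qquad S=\sin^2(\Phi/2),\qquad s=\sin^2(d/2).$$

Let $u,v\in[0,\pi/n]$ be the distances of $\varphi_1+\varphi_2$ and $\varphi_1-\varphi_2$ from $(2\pi/n)\mathbb Z$. Comparing unit quaternions gives

$$s=S+C\sin^2\tfrac u2\quad(\mathsf C_n),\qquad s=\min\{S+C\sin^2\tfrac u2,\ C+S\sin^2\tfrac v2\}\quad(\mathsf D_n).\tag{2}$$

### 2.2 General training procedure

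Any backbone of [1] can be used. Each label $R$ is replaced by the vector $E(R)$ defined below, the last linear layer is widened accordingly, and the mean squared error is minimised. An output $y$ is decoded as an orientation $\hat R$ that minimises $|y-E(\hat R)|$.

### 2.3 Regression targets

Put $w=(r_1+ir_2)/\sqrt2$ and $\rho=|E(R)-E(R')|$, using the Frobenius norm for tensors. Direct multiplication gives

$$\bar w\cdot w'=Ce^{-i(\varphi_1+\varphi_2)},\qquad w\cdot w'=Se^{i(\varphi_1-\varphi_2)}.\tag{3}$$

Symmetric traceless tensors of order $l$ have $2l+1$ independent components, which fixes the number of outputs. In the first two families, the two weights are related by $A=1-nB/2$.

#### 2.3.1 Cyclic groups

For $n\ge1$ define

$$\kappa_G^2=\frac{\pi^2}{4}\Big(1+\frac{n-1}{2n^2}\Big),\qquad B=\frac{\pi^2}{4n^2\kappa_G^2},\qquad E=\big(\sqrt A\,r_3,\ \sqrt B\,w^{\otimes n}\big).$$

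By Eq. (3),

$$\rho^2=4AS+2B(1-C^n\cos nu).\tag{4}$$

#### 2.3.2 Dihedral groups

For $n\ge2$ let

$$\sigma=\sin^2\frac{\pi}{2n},\qquad\theta=\arccos(-\sigma),\qquad\eta=2+2^{2-n}-\frac n2.$$

The number $\eta$ is positive for $n\le4$ and negative for $n\ge5$. Define

$$\kappa_G^2=\frac{\theta^2}{1+\eta/n^2},\quad B=\frac1{n^2}\quad(n\le4);\qquad\kappa_G^2=\theta^2-\frac{\pi^2\eta}{4n^2},\quad B=\frac{\pi^2}{4n^2\kappa_G^2}\quad(n\ge5),$$

$$E=\Big(\sqrt{A/2}\,(r_3\otimes r_3-I/3),\ \sqrt{2B}\,\operatorname{Re}w^{\otimes n}\Big).$$

By Eq. (3),

$$\rho^2=4ACS+2B(1-C^n\cos nu-S^n\cos nv).\tag{5}$$

For LiNiO₂ the target is $E=\big(\sqrt{5/12}\,(r_3\otimes r_3-I/3),\ \tfrac16\operatorname{Re}(r_1+ir_2)^{\otimes3}\big)$.

#### 2.3.3 Cubic groups

For $\mathsf T$, let $E$ be the sum of $r_i\otimes r_j\otimes r_k$ over the six permutations of $(1,2,3)$, divided by $\sqrt{24}$. For $\mathsf O$, let $E$ be the traceless part of $\sum_ir_i^{\otimes4}/\sqrt8$. The discarded part does not depend on $R$. With $g=R^{-1}R'$ and "per" denoting the permanent,

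$$\rho_{\mathsf T}^2=\tfrac12(1-\operatorname{per}g),\qquad\rho_{\mathsf O}^2=\tfrac14\Big(3-\sum_{i,j}g_{ij}^4\Big).\tag{6}$$

Define

$$\kappa_{\mathsf T}=\frac3{\sqrt5}\arccos\frac13,\qquad\kappa_{\mathsf O}=\frac4{\sqrt7}\arccos\frac{2\sqrt2-1}4.$$

## 3. Results and Discussion

The baseline is a model that returns one rotation continuously, as an Euler angle regressor does. On noise-free DPs it defines a map $f:SO(3)/G\to SO(3)$. The next statement turns the worst-case obstruction of [7] into an average-case bound.

**Proposition 1.** *Let $n\ge2$ be the largest order of a rotation in $G$. If $f$ is $L$-Lipschitz, its root-mean-square (RMS) misorientation error over uniformly distributed orientations is at least $(\pi/n)/\sqrt{3(L+1)}$.*

For LiNiO₂, a model whose output turns by at most 100° per degree of crystal rotation therefore has an RMS error above 3.4°. This holds even for perfect data. The bound concerns a general-purpose indexer, and a test set drawn from a few grains need not reveal it. Propositions 1–4 are proved in Appendix D.

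The main result identifies the best alternative.

**Theorem.** *Let $G$ be $\mathsf C_n$, $\mathsf D_n$, $\mathsf T$ or $\mathsf O$. The target $E$ of Section 2.3 satisfies Eq. (1) with $\kappa=\kappa_G$. No target, of any dimension, has smaller distortion.*

Appendix A proves the lower bound, and Appendices B and C prove that $E$ attains it. Table 1 lists the values.

**Table 1.** Least distortion for the eleven Laue classes.

| Laue class | $G$ | Outputs | $\kappa_G$ | Optimal target |
|---|---|---|---|---|
| $\bar1$ | $\mathsf C_1$ | 9 | 1.571 | rotation matrix |
| $2/m$ | $\mathsf C_2$ | 13 | 1.666 | new |
| $\bar3$ | $\mathsf C_3$ | 17 | 1.656 | new |
| $4/m$ | $\mathsf C_4$ | 21 | 1.643 | new |
| $6/m$ | $\mathsf C_6$ | 29 | 1.624 | new |
| $mmm$ | $\mathsf D_2$ | 10 | 1.710 | as in [8,9] |
| $\bar3m$ (LiNiO₂) | $\mathsf D_3$ | 12 | 1.730 | as in [9] |
| $4/mmm$ | $\mathsf D_4$ | 14 | 1.705 | new |
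| $6/mmm$ | $\mathsf D_6$ | 18 | 1.657 | new |
| $m\bar3$ | $\mathsf T$ | 7 | 1.652 | as in [8,9] |
| $m\bar3m$ | $\mathsf O$ | 9 | 1.657 | as in [8,9] |

Where the table refers to [8,9], the target agrees with a known embedding up to normalisation and redundant coordinates. There the advance is the exact constant and the proof that it cannot be improved. In the six other classes the improvement is strict.

**Corollary.** *For $\mathsf C_n$ with $n\ge2$ and $\mathsf D_n$ with $n\ge5$, no locally isometric target is optimal. For $\mathsf C_4,\mathsf C_6,\mathsf D_4$ and $\mathsf D_6$, no target with a block proportional to the $G$-averaged $n$-th tensor power of a basal axis is optimal, whatever its nonzero weight.*

The gain can be substantial. For $\mathsf D_6$, consider the member of the family in [9] that combines $r_3\otimes r_3$ with the averaged sixth power of the basal axes. Local isometry fixes the squared weights at $1/24$ and $8/9$. At $R_z(\pi/6)R_x(\pi/2)$, the squared distance from the identity is then

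$$\frac1{12}+\frac89\cdot2\cdot\frac{11}{32}\Big(\frac{11}{32}-\frac9{32}\cdot1\Big)+\frac89\cdot2\cdot\frac{11}{32}\cdot\frac{21}{32}=\frac{301}{576},$$

while the misorientation is $\theta\approx1.638$. That embedding has distortion above 2.26, compared with the optimum 1.657.

The Theorem also yields guarantees for trained models. Below, $\|\cdot\|$ is the RMS value under an arbitrary joint distribution of the DP $X$ and its orientation $R$.

**Proposition 2.**

*(a) Every output $y$ satisfies $d(\hat R,R)\le2\kappa_G|y-E(R)|$. No 1-Lipschitz target, with any decoder, admits such a bound with a constant below $\kappa_G$.*

*(b) Let $\varepsilon^2$ be the amount by which the expected squared loss of the network exceeds its minimum over all functions of $X$. Then every estimator $\tilde R(X)$ satisfies*

$$\|d(\hat R,R)\|\le\kappa_G\big(\|d(\tilde R,R)\|+2\varepsilon\big).$$

*(c) If the noise-free DPs obey $|X(R)-X(R')|\ge\lambda\,d(R,R')$ with $\lambda>0$, there is a $(1/\lambda)$-Lipschitz regression function whose decoded error is at most $2\kappa_G|X-X(R)|/\lambda$. In particular, it is exact on noise-free DPs.*

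Part (b) assumes nothing about dose, thickness or dynamical scattering. As the excess loss tends to zero, a LiNiO₂ model comes within a factor 1.73 of the best possible estimator, including every TM variant. Least-squares fitting of Euler angles has no such property. If one orientation is labelled equally often with $\varphi_2=0°$ and the equivalent $\varphi_2=120°$, the fit returns $60°$, although zero error is attainable. Part (c) shows that the floor of Proposition 1 is absent.

For dihedral crystals, decoding needs neither the iteration of [9] nor the dictionary of [10]. Write $y=(y_1,y_2)$ for the two tensor blocks.

1. Take any frame $R_0$ whose third column is a top eigenvector of $y_1$, and let $w_0$ be its vector $w$.
2. Contract $y_2$ with $\sqrt2\,\bar w_0^{\otimes n}$ to obtain a complex number $\zeta$.
3. Return $\check R=R_0R_z(-\arg\zeta/n)$.

**Proposition 3.** *For all $y$ and $R$,*

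$$d(\check R,R)\le\pi\sqrt{4/A+1/(n^2B)}\;|y-E(R)|.$$

*For LiNiO₂ the constant is below 7.6.*

One ambiguity of spot patterns is not a crystal symmetry. In the kinematic, flat-Ewald-sphere limit, Friedel's law makes $R$ and $\Pi R$ indistinguishable, where $\Pi$ is the half-turn about the beam. The appropriate error is then

$$d^\pm(R,R')=\min\{d(R,R'),\,d(\Pi R,R')\}.$$

Split $E=(E_+,E_-)$ into the components that are even and odd under $\Pi$. Applying the known embedding of vectors up to sign [13,14] to $E_-$ gives

$$E^\pm=\Big(E_+,\ \frac{E_-\otimes E_-}{\sqrt2\,|E_-|}\Big),$$

where the second block is zero if $E_-=0$.

**Proposition 4.** *The target $E^\pm$ takes the same value at $R$ and $\Pi R$. It satisfies Eq. (1) for $d^\pm$ with $\kappa=\sqrt2\,\kappa_G$. The upper bounds of Proposition 2 hold for it with these replacements.*

For LiNiO₂ both parts have six components, so $E^\pm$ has $6+21=27$ outputs and distortion below 2.45. Labels that alternate through crystal symmetry or through the 180° ambiguity become identical training vectors. Optimality is not claimed for this variant.

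## 4. Conclusion

The least-distortion regression target has been determined for every Laue class. Replacing Euler angles by this target removes an error floor shared by all Lipschitz architectures, and makes the training loss control the misorientation. Six of the eleven targets strictly improve on the locally isometric embeddings, and none of the eleven can be improved further in distortion.

No DPs were processed, so no higher test score than those of [1] or [5] is claimed. Optimal distortion also does not guarantee that a particular optimiser reaches a small loss. Measuring the practical gain remains to be done, and the exact optimum in the presence of the 180° ambiguity remains open.

## Appendix A. Lower Bounds

Let $V_l$ be the irreducible representation of $SO(3)$ with basis $|l,m\rangle$ and angular momentum operators $J_i$. The quadratic forms

$$q_\parallel(f)=|J_3f|^2,\qquad q_\perp(f)=\tfrac12\big(|J_1f|^2+|J_2f|^2\big)$$

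are diagonal, with entries $m^2$ and $(l(l+1)-m^2)/2$.

**Lemma.** *Let $\mu$ be a finite positive measure on $SO(3)$, and let $b_\perp,b_\parallel\ge0$ be not both zero. Suppose that every $G$-fixed vector $f$ in every $V_l$ satisfies*

$$\int|gf-f|^2\,d\mu(g)\le b_\perp q_\perp(f)+b_\parallel q_\parallel(f).\tag{A1}$$

*Then every target has $\kappa^2\ge\int d(I,g)^2\,d\mu(g)\big/(b_\perp+b_\parallel)$.*

*Proof.* Normalise $F$ as in Eq. (1). Regard it as a $G$-fixed vector in the complexified space of square-integrable vector-valued functions on $SO(3)$, acted on by right translation. The Peter–Weyl theorem splits $F$ into orthogonal $G$-fixed components $f_j$, each in a copy of some $V_l$. Since $d(R,Rg)=d(I,g)$, averaging Eq. (1) over $R$ gives

$$d(I,g)^2/\kappa^2\le\sum_j|gf_j-f_j|^2\le d(I,g)^2.$$

Let $g$ be a small rotation about a coordinate axis. The right inequality and Fatou's lemma give $\sum_j|J_if_j|^2\le1$. Hence $\sum_jq_\perp(f_j)\le1$ and $\sum_jq_\parallel(f_j)\le1$. Now integrate the left inequality against $\mu$ and apply (A1). ∎

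Write $k=R_z(\pi/n)$. It acts on $|l,m\rangle$ by $(-1)^{m/n}$ when $n$ divides $m$, and $d(I,k)=\pi/n$.

**Cyclic groups.** Let $\mu$ be the uniform probability measure on half-turns about basal axes, plus a mass $\nu=(n-1)/2$ at $k$. Take $b_\perp=4$ and $b_\parallel=0$.

The measure is invariant under conjugation by $R_z$, so both sides of (A1) are diagonal in $m\in n\mathbb Z$. A basal half-turn sends $|l,m\rangle$ to a multiple of $|l,-m\rangle$, and $|l,0\rangle$ to $(-1)^l|l,0\rangle$.

- For $m=0$, (A1) reads $2(1-(-1)^l)\le2l(l+1)$, which holds.
- For $m\ne0$, the left side is at most $2+4\nu=2n$. The right side is at least $2|m|\ge2n$.

The half-turns lie at distance $\pi$ from the identity. The Lemma gives $\kappa^2\ge(\pi^2+\nu\pi^2/n^2)/4=\kappa_G^2$.

**Dihedral groups.** Let $g_*=R_z(\pi/n)R_x(\pi/2)$, for which $S=1/2$, $u=v=\pi/n$ and $d(I,g_*)=\theta$. Let $\mu$ have mass $1/2$ at each of $g_*$ and $kg_*k^{-1}$, and mass $\nu$ at $k$. Take $b_\perp=1$ and $b_\parallel=b$, where

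$$(b,\nu)=(\eta/n^2,\,0)\quad(n\le4),\qquad(b,\nu)=(0,\,-\eta/4)\quad(n\ge5).$$

In both cases

$$2+2^{2-n}+4\nu=n/2+bn^2.\tag{A2}$$

The element $k$ normalises $G$, and $k^2\in G$. It therefore acts as an involution on $G$-fixed vectors and preserves both sides of (A1). It suffices to check unit vectors in its two eigenspaces.

*Even vectors* have $m\in2n\mathbb Z$, and the mass at $k$ contributes nothing.

- For $1\le l\le3$, the only one is $|2,0\rangle$. Both sides of (A1) equal 3.
- For $l\ge4$, the left side is at most 4. The diagonal entries on the right are at least 10 for $m=0$, and at least $n+4bn^2$ for $|m|\ge2n$. The latter equals $10,7,5$ for $n=2,3,4$, and equals $n$ for $n\ge5$.

*Odd vectors* have $m\equiv n\pmod{2n}$, so $l\ge n$.

- For $l=n$, the only one is proportional to $\operatorname{Re}w^{\otimes n}$ at $R=I$. By Eq. (5), the two sides of (A1) are the two sides of (A2).
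- For $l>n$, the left side is at most $4+4\nu$. Every diagonal entry on the right is at least $3n/2+bn^2$. By (A2) this equals $n+2+2^{2-n}+4\nu$, which exceeds $4+4\nu$.

The Lemma gives $\kappa^2\ge(\theta^2+\nu\pi^2/n^2)/(1+b)=\kappa_G^2$.

**Cubic groups.** Take a unit mass at one rotation $g$, with $b_\perp=2\lambda/3$ and $b_\parallel=\lambda/3$. For unit $f$, the right side of (A1) is $\lambda\,l(l+1)/3$.

For $1\le l\le5$, the group $\mathsf T$ fixes one line in each of $V_3$ and $V_4$, and $\mathsf O$ fixes only that line in $V_4$. These lines generate the two targets of Section 2.3.3, which have unit speed by Appendix C. On them, (A1) therefore reads $\rho_{\mathsf T}^2(g)\le\lambda$ and $\rho_{\mathsf O}^2(g)\le\lambda$. For $l\ge6$, (A1) holds whenever $14\lambda\ge4$.

- For $\mathsf T$, take the Rodrigues vector $(\frac12,\frac12,0)$. Equations (C1) and (C2) give $\rho_{\mathsf T}^2=5/9$ and $\rho_{\mathsf O}^2=4/9$, while $\cos d=1/3$. Choose $\lambda=5/9$.
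- For $\mathsf O$, take $(\tau,\tau,\tau^2)$ with $\tau=\sqrt2-1$. Then $\rho_{\mathsf O}^2=7/16$ and $\cos d=(2\sqrt2-1)/4$. Choose $\lambda=7/16$.

In both cases the Lemma gives $\kappa\ge\kappa_G$.

**Proof of the Corollary.** An optimal target makes every step of the Lemma an equality. For $n\ge2$, the estimates above are strict except at $(l,|m|)=(0,0)$, at $(n,n)$, and at $(1,0)$ for $\mathsf C_n$ or $(2,0)$ for $\mathsf D_n$. No other component can occur.

For $n=4,6$, the averaged $n$-th power of a basal axis has a nonzero $(4,0)$ component, because the Legendre polynomial $P_4$ does not vanish at 0. This proves the second statement.

If $\nu>0$, equality at $k$ forces the $(n,n)$ components to have total squared norm $\pi^2/(4n^2\kappa_G^2)$. Hence $\sum_jq_\parallel(f_j)=\pi^2/(4\kappa_G^2)<1$. A locally isometric target has $\sum_jq_\parallel(f_j)=1$, which proves the first statement. ∎

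## Appendix B. Upper Bounds for Cyclic and Dihedral Groups

In all cases $B\le1/n^2$. Near the identity, $d^2=\Phi^2+u^2+o(d^2)$. Equations (4) and (5) give

$$\rho^2=(A+nB/2)\Phi^2+n^2Bu^2+o(d^2).$$

Thus the smooth map $E$ has speed at most 1 at the identity, and by equivariance everywhere. Integration along a shortest path gives $\rho\le d$.

It remains to prove $\kappa_G^2\rho^2\ge H(s)$, where $H(s)=4\arcsin^2\sqrt s=d^2$. Three facts are used, with $\sigma=\sin^2(\pi/2n)$.

1. The power series of $H$ has nonnegative coefficients and converges on $[0,1]$. In particular, $H$ is convex.
2. For $0\le u\le\pi/n$, one has $1-\cos nu\ge2\sin^2(u/2)/\sigma$. This holds because $\sin nx/\sin x$ is nonincreasing on $(0,\pi/2n]$.
3. Let $h$ be a power series with nonnegative coefficients, and let $\ell$ be its chord on $[0,1]$. Since $x(1-x)\le x-x^j\le(j-1)x(1-x)$ for $j\ge2$,

$$\big(h(1)-h(0)-h'(0)\big)x(1-x)\le\ell(x)-h(x)\le\big(h'(1)-h(1)+h(0)\big)x(1-x).$$

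**Cyclic groups.** For $n=1$, one has $\rho^2=4s$ and $H(s)\le\pi^2s$, which suffices. Let $n\ge2$. The definitions give $4B\kappa_G^2=\pi^2/n^2$ and $(4A+2B)\kappa_G^2=\pi^2$.

Put $t=\sin^2(u/2)/\sigma\in[0,1]$. Then $s=S+C\sigma t$, and Fact 2 gives

$$\rho^2\ge4AS+2B(1-C^n)+4BC^nt.$$

For fixed $S$, both $s$ and this bound are affine in $t$. By convexity of $H$, only $t=0$ and $t=1$ need checking.

At $t=0$ the bound is concave in $S$. After multiplication by $\kappa_G^2$, it agrees with $H(S)$ at $S=0$ and $S=1$. It therefore dominates $H(S)$.

At $t=1$, let $h(S)=H(\sigma+(1-\sigma)S)$, with chord $\ell$. Then

$$h(0)=\frac{\pi^2}{n^2},\qquad h(1)=\pi^2,\qquad h'(0)=\frac{2\pi}n\cot\frac\pi{2n}\le4.$$

The bound multiplied by $\kappa_G^2$ equals $\ell(S)-\pi^2(C-C^n)/(2n^2)$. Fact 3 and $C-C^n\le(n-1)SC$ show that this exceeds $h(S)$ by at least

$$SC\Big[\pi^2\Big(1-\frac{n+1}{2n^2}\Big)-4\Big]\ge SC\Big[\frac{5\pi^2}8-4\Big]\ge0.$$

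**Dihedral groups.** Set

$$K=4B/\sigma,\qquad V=A+2B(1+2^{1-n})=1+B\eta,\qquad W=A+2B(1-2^{1-n}).$$

Concavity of the sine gives $\sigma\ge2/n^2$. Hence $K\le2$, and $\theta\ge\pi/2+\sigma$ implies $(2\theta/\pi)^2\ge1+2/n^2$.

For $n=2$, one has $B=1/4$, $K=2$ and $W=1$. For $n\ge3$, one has $W\ge A\ge5/6$. In either case $2^{1-n}K\le W$ and $V/W=1+2^{3-n}B/W\le1+2/n^2$. Together with the definitions and $\eta\le2$, this gives

$$\kappa_G^2V=\theta^2,\qquad\kappa_G^2W\ge\pi^2/4,\qquad4B\kappa_G^2\ge\pi^2/n^2.\tag{B1}$$

Equations (2) and (5) are symmetric under $(C,u)\leftrightarrow(S,v)$, so assume $S\le C$. Put $y=C-S$ and $P(y)=C^n+S^n$. This is an even polynomial with nonnegative coefficients, and $P(0)=2^{1-n}$, $P(1)=1$, $P'(1)=n/2$. Also $S^{n-1}\le2^{1-n}(1-y)$.

By Eq. (2), $S\le s\le S+C\sigma$. Equation (2) and Fact 2 also give

$$\rho^2\ge\Lambda(s):=A(1-y^2)+2B(1-P)+K\big[C^{n-1}(s-S)+S^{n-1}(s-C)\big].$$

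Since $\Lambda$ is affine in $s$, it suffices to check the two endpoints.

At $s=S$, use $1-P\ge(1-2^{1-n})(1-y^2)$ to obtain

$$\Lambda\ge(1-y)\big[(1+y)W-2^{1-n}Ky\big]\ge W(1-y)=2WS.$$

On $[0,\frac12]$, convexity gives $H(S)\le\pi^2S/2$. So (B1) yields $\kappa_G^2\Lambda\ge H(S)$.

At $s=S+C\sigma$,

$$\Lambda=A(1-y^2)+2B(1+P)-(K-4B)S^{n-1}y.$$

This equals $V$ at $y=0$ and $4B$ at $y=1$. Fact 3 applied to $P$ gives

$$\Lambda-\big[V(1-y)+4By\big]\ge y(1-y)\Big[1-B\big(\tfrac{3n}2-2-2^{2-n}\big)-2^{1-n}K\Big].$$

The last bracket is zero for $n=2$. For $n\ge3$, each subtracted term is at most $1/2$. Thus $\Lambda$ lies above its chord in $y$.

The function $H(S+C\sigma)$ is convex in $y$, with values $\theta^2$ at $y=0$ and $\pi^2/n^2$ at $y=1$. By (B1), $\kappa_G^2\Lambda\ge H(s)$. ∎

## Appendix C. Upper Bounds for Cubic Groups

Let $\xi$ be the Rodrigues vector of $g$. Put

$$a_i=\xi_i^2,\qquad p=\sum_ia_i,\qquad N=1+p,\qquad\alpha=\sum_{i<j}a_ia_j,\qquad\beta=a_1a_2a_3.$$

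Substituting $Ng=(1-p)I+2\xi\xi^{\mathsf T}+2[\xi]_\times$ into Eq. (6) gives

$$\rho_{\mathsf T}^2=4\,\frac{p(1+p)-J}{N^3},\qquad J=(5-p)\alpha+6\beta,\tag{C1}$$

$$\rho_{\mathsf O}^2=\frac{4Q}{N^4},\qquad Q=p(1-p)^2+(7+p^2)\alpha-4\alpha^2-6(7-p)\beta.\tag{C2}$$

Both equal $4p+O(p^2)$, as does $d^2$. The targets therefore have unit speed, and $\rho\le d$.

The fundamental zone of $\mathsf T$ is $\sum_i|\xi_i|\le1$. That of $\mathsf O$ has the further constraints $|\xi_i|\le\tau=\sqrt2-1$ [15]. In each zone $s=p/N$. By the symmetry of (C1) and (C2), assume $\xi_i\ge0$.

**Tetrahedral group.** Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $\xi_i$. Then $e_1\le1$, $e_2\le(1-p)/2$, $e_3\le e_1^3/27$, and

$$J=(5-p)e_2^2-e_3\big(2(5-p)e_1-6e_3\big).\tag{C3}$$

First let $p\ge1/2$, and put $z=\cos d=(1-p)/N\in[0,\frac13]$. Dropping the last term of (C3) gives

$$\rho^2\ge1-3z^2(1+z)\ge1-4z/3.$$

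The function $d^2$ is convex in $z$. The inequality $\kappa_{\mathsf T}^2(1-4z/3)\ge d^2$ holds at $z=0$ and, with equality, at $z=1/3$. It therefore holds throughout.

For $p\le1/2$, that is $s\le1/3$, convexity of $H$ reduces the claim to $\rho^2\ge5s/3$. Write

$$\frac{\rho^2}s=\frac4N-\frac{4p(5-p)}{N^2}\,\frac\alpha{p^2}-\frac{24p^2}{N^2}\,\frac\beta{p^3}.$$

Along a ray from the origin, $\alpha/p^2$ and $\beta/p^3$ are constant, so this expression decreases for $p\le1/2$. Follow the ray until $p=1/2$, where the claim is already proved, or until $e_1=1$.

In the second case $p\in[\frac13,\frac12]$ and $e_2=(1-p)/2$. Schur's inequality $e_1^3+9e_3\ge4e_1e_2$ gives $e_3\ge(1-2p)/9$. The claim is equivalent to $J\le pN(7-5p)/12$, and (C3) gives

$$\frac{pN(7-5p)}{12}-J=e_3(10-2p-6e_3)-(1-2p)\frac{15-10p-p^2}{12}\ge(1-2p)\Big(\frac{79}{81}-\frac{26}{27}\Big)\ge0.$$

**Octahedral group.** Put $t=\tau^2$, so that $(1+t)^2=8t$. Also put

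$$S_*=\frac t{1+t}=\sin^2\frac\pi8,\qquad C_*=1-S_*,\qquad s_*=1-C_*^2.$$

Then $S_*C_*=1/8$ and $H(s_*)=7\kappa_{\mathsf O}^2/16$. By convexity of $H$, it suffices to prove

$$s\le s_*\qquad\text{and}\qquad\rho^2\ge\frac{7s}{16s_*}.\tag{C4}$$

In the zone, $p\le\tau<1/2$. Order $a_1\ge a_2\ge a_3$, and keep $a_3$ and $a_1+a_2$ fixed. Since $\alpha\le p^2/3$ and $a_3\le p/3$,

$$\frac{\partial Q}{\partial(a_1a_2)}=7+p^2-8\alpha-6(7-p)a_3\ge7-14p>0.$$

Increasing $a_1$ at the expense of $a_2$ therefore lowers $\rho$ and preserves $s$. It also lowers $\xi_1+\xi_2$. After at most two such moves, with reordering, $\xi$ lies on the face $\xi_1=\tau$ or on a coordinate axis. On an axis, $\rho^2/s=4(1-p)^2/N^3$ decreases outwards. It is thus enough to prove (C4) on the face.

There $(\xi_2,\xi_3)$ lies in a regular octagon of inradius $\tau$. Substituting $a_1=t$ and $r=a_2+a_3$ into (C2) gives

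$$Q=4t^2+(1+t)^3r-9tr^2+(1+t)r^3+a_2a_3(a_2-a_3)^2.$$

Write $r=(1+t)S/C$ with $S+C=1$. Let $\omega\in[0,\pi/8]$ be the angle from $(\xi_2,\xi_3)$ to the nearest edge normal of the octagon. The last term of $Q$ is then $r^4\sin^2(4\omega)/16$, and

$$s=1-C_*C,\qquad\rho^2=\frac7{16}-12\Big(\frac18-SC\Big)^2-\frac{S^4}4\cos^24\omega.$$

The case $S=0$ follows by continuity, so assume $S>0$. The octagon constraint gives $C_*\le x\le S_*C/S$, where $x=\cos^2\omega$. Hence $\Delta=S_*-S\ge0$ and $s_*-s=C_*\Delta\ge0$.

Since $0\le\frac18-SC=\Delta(C_*-S)\le C_*\Delta$ and $\Delta\le S_*$,

$$12\big(\tfrac18-SC\big)^2\le\tfrac32C_*\Delta.$$

Moreover,

$$\cos^24\omega\le\cos4\omega=8(x-C_*)(x-S_*)\le8C_*\Delta/S.$$

The last term of $\rho^2$ is therefore at most $2S_*^3C_*\Delta\le0.01\,C_*\Delta$ in magnitude. It follows that

$$\rho^2\ge\frac7{16}-1.51\,(s_*-s).$$

Because $7/(16s_*)>1.61$, this proves (C4) and completes the proof of the Theorem. ∎

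## Appendix D. Error Bounds

**Proof of Proposition 1.** Let $h_t$ be the rotation by $t$ about an $n$-fold axis. For fixed $R$, the path $Rh_t$ with $0\le t\le2\pi/n$ is a closed loop in $SO(3)/G$.

Suppose the error is below $\pi/n$ on the whole loop. Distinct elements of $G$ are at least $2\pi/n$ apart. Hence there is a unique $g_t\in G$ with $Rh_tg_t$ within $\pi/n$ of the prediction, and $g_t$ is constant by continuity. The predictions at the two ends coincide. So $Rg_0$ and $Rh_{2\pi/n}g_0$ are less than $2\pi/n$ apart, which is false.

The error therefore reaches $\pi/n$ on every loop. It is $(L+1)$-Lipschitz in $t$, so its mean square on the loop is at least

$$\frac n\pi\int_0^{\pi/(n(L+1))}\Big(\frac\pi n-(L+1)t\Big)^2dt=\frac{(\pi/n)^2}{3(L+1)}.$$

Averaging over $R$ finishes the proof. ∎

**Proof of Proposition 2.** (a) The choice of $\hat R$ gives $|E(\hat R)-E(R)|\le2|y-E(R)|$. Now apply Eq. (1).

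Conversely, suppose a 1-Lipschitz target $F$ and some decoder admit the constant $K$. Decoding the midpoint of $F(R)$ and $F(R')$ gives $d(R,R')\le K|F(R)-F(R')|$. The Theorem then gives $K\ge\kappa_G$.

(b) Let $\bar E(X)$ be the conditional mean of $E(R)$, and let $\gamma=\|\bar E-E(R)\|$. Every square-integrable function $Y(X)$ satisfies

$$\|Y-E(R)\|^2=\|Y-\bar E\|^2+\gamma^2.$$

In particular $\varepsilon=\|y-\bar E\|$. The choice of $\hat R$ gives $|E(\hat R)-\bar E|\le|E(\tilde R)-\bar E|+2|y-\bar E|$. Therefore

$$\|E(\hat R)-E(R)\|\le\sqrt{\big(\|E(\tilde R)-\bar E\|+2\varepsilon\big)^2+\gamma^2}\le\|E(\tilde R)-E(R)\|+2\varepsilon.$$

Apply Eq. (1) to both ends.

(c) The map $X(R)\mapsto E(R)$ is $(1/\lambda)$-Lipschitz. By Kirszbraun's theorem [16], a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant. Apply (a) to this extension. ∎

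**Proof of Proposition 3.** Let $\varepsilon_1$ and $\varepsilon_2$ be the errors in the two blocks. Choose the representative of $R$ for which $R_0^{-1}R$ has $\Phi\le\pi/2$.

The top eigenvector minimises the distance in the first block, so $\sqrt A\sin\Phi\le2\varepsilon_1$. Hence $\Phi\le\pi\varepsilon_1/\sqrt A$ and $S\le\varepsilon_1/\sqrt A$.

Equation (3) and the inequality $1-C^n+S^n\le nS$ give

$$\big|\zeta-\sqrt B\,e^{-in(\varphi_1+\varphi_2)}\big|\le\sqrt B\,nS+\varepsilon_2.$$

A complex number whose argument differs by $\chi\in[0,\pi]$ from that of a number of modulus $\sqrt B$ is at least $\sqrt B\chi/\pi$ away from it. The residual rotation about the principal axis is therefore at most $\pi S+\pi\varepsilon_2/(n\sqrt B)$. Adding the tilt $\Phi$ gives

$$d(\check R,R)\le\pi\Big(\frac{2\varepsilon_1}{\sqrt A}+\frac{\varepsilon_2}{n\sqrt B}\Big).$$

The Cauchy–Schwarz inequality finishes the proof. ∎

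**Proof of Proposition 4.** Let $x,x'$ have norms $a,a'$, and let $c$ be the absolute value of the cosine of their angle. Put

$$m^2=\min|x\mp x'|^2=a^2+a'^2-2aa'c,\qquad M^2=\Big|\frac{x\otimes x}a-\frac{x'\otimes x'}{a'}\Big|^2=a^2+a'^2-2aa'c^2.$$

Then $M^2\ge m^2$ and $2m^2-M^2\ge2aa'(1-c)^2\ge0$.

Take $x=E_-(R)$ and $x'=E_-(R')$. It follows that $|E^\pm(R)-E^\pm(R')|$ lies between $1/\sqrt2$ and 1 times

$$\min\{|E(R)-E(R')|,\ |E(\Pi R)-E(R')|\}.$$

By the Theorem, this minimum lies between $d^\pm/\kappa_G$ and $d^\pm$. The upper bounds of Proposition 2 use only Eq. (1), so they carry over. ∎
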